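\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{u^n_\tau}
\newcommand{\unq}{\overline{u}^n_\tau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
We give a short proof of the low regularity error estimates of Ostermann, Rousset and Schratz for their twice-filtered Fourier integrator for the periodic cubic Schr\"odinger equation. When the numerical solution is continued between grid points by the free flow, it solves a Duhamel equation whose nonlinearity can be estimated at each fixed time by H\"older's inequality. The only dispersive estimate needed is then Zygmund's $L^4$ inequality; the error analysis uses no Bourgain space and no time-discrete Strichartz estimate. The argument also improves the result. For data in $H^s$, $0<s\le1$, the $L^2$ error is $\mathcal O(\tau^s+K^{-s})$, with no relation imposed between the step size $\tau$ and the frequency cutoff $K$.
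\end{abstract}

\title[]{Fourier integrator for periodic NLS: a short convergence proof via Zygmund's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We study the time integration of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\partial_t u=-\partial_x^2u+|u|^2u,\qquad u(0)=u_0\in H^s(\T),
\end{equation}
on the torus $\T=\R/2\pi\mathbb Z$, for $0<s\le 1$. This problem is globally well posed by the work of Bourgain~\cite{Bour93}. An error analysis at this regularity has to deal with two difficulties.
\begin{enumerate}
\item[(A)] The local error of a classical first-order scheme contains two derivatives of the solution.
\item[(B)] For $s\le1/2$ the solution may be unbounded. Stability in $L^2$ then rests on space-time estimates for the free flow $S(t)=\e^{it\partial_x^2}$, such as Zygmund's inequality \cite{Zyg74}
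\begin{equation}\label{zyg}
\|S(t)f\|_{L^4([0,T]\times\T)}\le C_T\|f\|_{L^2},
\end{equation}
and these fail if the time integral is replaced by a sum over a grid.
\end{enumerate}

Low regularity integrators \cite{OS18} were designed to address (A). Ostermann, Rousset and Schratz~\cite{ORS23} overcame both difficulties with the scheme \eqref{scheme} below, which has step size $\tau$ and two filters, at the frequencies $\tau^{-1/2}$ and $K$. For its analysis they developed a theory of time-discrete Bourgain spaces, which has since been applied to other schemes and equations (see, e.g., \cite{JLOZ26,ORS22,RS22}). Their discrete $L^4$ estimate loses a factor $(K\tau^{1/2})^{1/2}$. This ties $K$ to $\tau$ and leads to three ranges of $s$, each with its own product estimates.

A second line of work stays in continuous time. Li and Wu \cite{LW22} extended a numerical solution of the KdV equation to all times and treated it as the solution of a perturbed equation. Wu~\cite{Wu22} combined this idea with Strichartz estimates to prove convergence of a modified splitting method for \eqref{nls} below $H^{1/2}$. In the same framework, Cao, Li, Wu and Yao \cite{CLWY26} constructed a method of order almost $\min(\frac{3s}2,\frac{1+s}2)$. These two papers are the closest to ours in method. They treat other schemes, and besides the $L^4$ estimate they use Bourgain's $L^6$ estimate, fractional Leibniz rules and integration by parts in the nonresonant interactions. Ruff \cite{Ruff25}, following an idea of Ignat~\cite{Ignat11}, bounded the local errors of the scheme of \cite{OS18} by means of \eqref{zyg}. He obtained first-order convergence for $H^1$ data, where (B) does not arise. Strichartz norms of piecewise free evolutions also appear in the analysis of a randomized splitting method in \cite{LWWY26}.

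Here we show that the scheme of \cite{ORS23} admits a continuous-time analysis which needs little more than \eqref{zyg} and H\"older's inequality. It gives one estimate for the whole range of $s$.

\begin{theorem}\label{maintheo}
Let $T>0$, $0<s\le1$ and $u_0\in H^s$. Let $u\in\mathcal C([0,T],H^s)$ be the solution of \eqref{nls}, and let $\un$ be given by \eqref{scheme}. There are $\tau_0>0$, $K_0\ge1$ and $C_T>0$ such that, for all $\tau\in(0,\tau_0]$ and all $K\ge K_0$,
\begin{equation}\label{main}
\|\un-u(t_n)\|_{L^2}\le C_T\bigl(\tau^s+K^{-s}\bigr),\qquad 0\le t_n=n\tau\le T.
\end{equation}
\end{theorem}

The main theorem of \cite{ORS23} is recovered by inserting three particular values of $K$.

\begin{cor}[{\cite[Theorem 1.1]{ORS23}}]\label{corORS}
In the setting of Theorem \ref{maintheo}, suppose that one of the following holds:
\begin{itemize}
\item[(i)] $0<s\le\frac14$, \ $K=\tau^{-1/2}$, \ and $\gamma=\frac s2$;
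\item[(ii)] $\frac14<s\le\frac12$, \ $0<\varepsilon<s-\frac14$, \ $K=\tau^{-\frac{s+1/8-\varepsilon/2}{s+1/2}}$, \ and $\gamma=s\bigl(1-\frac1{2s+1}(\frac34+\varepsilon)\bigr)$;
\item[(iii)] $\frac12<s\le1$, \ $0<\varepsilon<\frac14$, \ $K=\tau^{-1+\frac1s(\frac18+\frac\varepsilon2)}$, \ and $\gamma=s-(\frac18+\frac\varepsilon2)$.
\end{itemize}
Then there are $\tau_0>0$ and $C_T>0$ such that $\|\un-u(t_n)\|_{L^2}\le C_T\tau^\gamma$ for $\tau\in(0,\tau_0]$ and $0\le n\tau\le T$.
\end{cor}

With $K=\tau^{-1}$, Theorem \ref{maintheo} yields the order $s$, which is larger than $\gamma$ in all three cases. For $s\le1/4$ the order doubles, and for $s=1$ it rises from almost $7/8$ to $1$. To our knowledge, \eqref{main} is new for this scheme. For $s<1$ the different method of \cite{CLWY26} still has the higher order.

Let us now recall the scheme. Fix a smooth, even function $\chi\ge0$ with support in $[-2,2]$ and $\chi=1$ on $[-1,1]$, and put
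$$
\Pi_L=\chi^2\Bigl(\frac{-i\partial_x}{L}\Bigr),\qquad N=\tau^{-1/2},\qquad \Pi_{K^+}=\Pi_K-\Pi_N .
$$
The integrator of \cite{ORS23} starts from $u^0_\tau=\Pi_Ku_0$ and reads
\begin{equation}\label{scheme}
u^{n+1}_\tau=S(\tau)\un-i\Pi_KS(\tau)\Bigl[2\mathcal J_1^\tau\bigl(\Pi_N\unq,\Pi_{K^+}\un,\Pi_N\un\bigr)+\mathcal J_2^\tau\bigl(\Pi_K\unq,\Pi_N\un,\Pi_N\un\bigr)\Bigr],
\end{equation}
with
\begin{align}
\mathcal J_1^\tau(v_1,v_2,v_3)&=\frac i2S(-\tau)\Bigl[\bigl(S(\tau)\partial_x^{-1}v_2\bigr)\,S(\tau)\partial_x^{-1}(v_1v_3)\Bigr]-\frac i2\bigl(\partial_x^{-1}v_2\bigr)\,\partial_x^{-1}(v_1v_3)\nonumber\\
&\qquad+\tau\widehat{(v_2)}_0\,v_1v_3+\tau\bigl(v_2-\widehat{(v_2)}_0\bigr)\widehat{(v_1v_3)}_0,\label{J1}\\
\mathcal J_2^\tau(v_1,v_2,v_3)&=\frac i2S(-\tau)\partial_x^{-1}\Bigl[\bigl(S(-\tau)\partial_x^{-1}v_1\bigr)\,S(\tau)(v_2v_3)\Bigr]-\frac i2\partial_x^{-1}\bigl(v_2v_3\,\partial_x^{-1}v_1\bigr)\nonumber\\
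&\qquad+\tau\widehat{(v_1v_2v_3)}_0+\tau\widehat{(v_1)}_0\bigl(v_2v_3-\widehat{(v_2v_3)}_0\bigr).\label{J2}
\end{align}
In these formulas $\widehat f_0$ is the mean value of $f$, and $\partial_x^{-1}$ is the Fourier multiplier equal to $(ik)^{-1}$ for $k\ne0$ and to $0$ for $k=0$.

The idea of the proof is to work with the function
\begin{equation}\label{defv}
v(t)=S(t-t_n)\un,\qquad t_n\le t<t_{n+1}.
\end{equation}
Each cubic term in \eqref{scheme} is an integral over the time step. Its only factor that can have high frequencies evolves freely inside this integral, so this factor is just a filtered copy of $v(t)$ or $\overline v(t)$. The other two factors are frozen at time $t_n$, but their frequencies are at most $2N$. On such frequencies the free flow is bounded on $L^4$ for the duration of one step, so that $\|\Pi_N\un\|_{L^4}\le C\|v(t)\|_{L^4}$ at \emph{every} time $t$ of the step. Hence the nonlinearity of the scheme obeys the same H\"older estimate as $|v|^2v$, uniformly in $\tau$ and $K$, and \eqref{zyg} applies without loss. We can then compare $v$ with $u$ directly, with no filtered equation in between.

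\subsection*{Outline of the paper}
Section \ref{sec:cp} collects classical facts on \eqref{nls}. In section \ref{sec:exact} we measure the regularity of $u$ in $L^4$. In section \ref{sec:local} we write the scheme in integral form and estimate its nonlinearity at a fixed time. The error is bounded in $L^4$ in section \ref{sec:global}, and Theorem \ref{maintheo} and Corollary \ref{corORS} follow in section \ref{sec:proof}. Section \ref{sec:str} contains the classical proof of the linear estimates. Apart from standard properties of Sobolev spaces, the only result quoted without proof is the well-posedness of \eqref{nls}. In particular, we rely on no statement of \cite{ORS23}.

\subsection*{Notations}
Throughout, $0<\tau\le1$ and $K\ge1$. The symbol $\lesssim$ hides a constant that may depend on $T$, $s$, $\chi$ and $u$, but on nothing else. The norm of $L^p(\T)$ is $\|\cdot\|_p$. We write $L^p_I=L^p(I\times\T)$ for an interval $I$, and $L^p_b$ if $I=[0,b]$. Finally, $[t]=t_n$ for $t_n\le t<t_{n+1}$, $f^y=f(\cdot-y)$ is the translate of $f$ in space, and $\langle y\rangle=(1+y^2)^{1/2}$.

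%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Cauchy problem}\label{sec:cp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The exact solution is provided by the following result. Duhamel integrals are understood in $H^{-1}(\T)\supset L^{4/3}(\T)$.

\begin{theorem}[Bourgain \cite{Bour93}]\label{theoNLS}
For $s\ge0$, $u_0\in H^s$ and $T>0$, there is a unique $u\in\mathcal C([0,T],H^s)\cap L^4_T$ such that
\begin{equation}\label{duh}
u(t)=S(t)u_0-i\int_0^tS(t-t')(|u|^2u)(t')\dd t',\qquad 0\le t\le T.
\end{equation}
\end{theorem}

This is also the solution considered in \cite{ORS23}, since the Bourgain space used there is contained in $L^4_T$. We shall need the inhomogeneous form of \eqref{zyg} with the upper limits $t$ and $[t]$, so we state it for an arbitrary one.

\begin{lemma}\label{lemstr}
Inequality \eqref{zyg} holds. Moreover, let $I=[a,b]\subset[0,T]$, let $\theta:I\to I$ be measurable, and let $F\in L^{4/3}_I$. Then $U(t)=\int_a^{\theta(t)}S(t-t')F(t')\dd t'$ satisfies
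$$
\sup_{t\in I}\|U(t)\|_2+\|U\|_{L^4_I}\lesssim\|F\|_{L^{4/3}_I}.
$$
\end{lemma}

This lemma is classical, and its proof is recalled in section \ref{sec:str}. The next one is a standard variant of Gronwall's lemma (compare \cite{FXC11}).

\begin{lemma}\label{lemgron}
Let $c,M>0$ and $\delta\ge0$. Let $g,\phi\in L^4(0,T')$ be nonnegative, with $\|g\|_{L^4(0,T')}\le M$ and
$$
\|\phi\|_{L^4(0,b)}\le c\,\delta+c\,\|g^2\phi\|_{L^{4/3}(0,b)}\qquad\text{for all }b\in(0,T'].
$$
Then $\|\phi\|_{L^4(0,T')}\le C\delta$, where $C$ depends only on $c$ and $M$.
\end{lemma}

\begin{proof}
Let $\nu=\lceil4c^2M^4\rceil$, and choose $0=b_0<\dots<b_\nu=T'$ with $c\,\|g\|^2_{L^4(b_{j-1},b_j)}\le\frac12$ for all $j$. By H\"older's inequality, the numbers $y_j=\|\phi\|_{L^4(0,b_j)}$ satisfy $y_j\le c\delta+\frac12(y_1+\dots+y_j)$. Induction gives $y_j\le2^jc\delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
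\section{Estimates of the exact solution in \texorpdfstring{$L^4$}{L4}}\label{sec:exact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We measure fractional regularity by finite differences, as is customary for NLS (see, e.g., \cite{CW90}). For $f\in L^4(\T)$ and $L\ge1$, let
$$
\omega_L(f)=\int_\R\|f^{y/L}-f\|_4\,\frac{\mathrm{d}y}{\langle y\rangle^3}.
$$
Clearly $\omega_L(f)\lesssim\|f\|_4$. The following kernel estimate contains all we need to know about the filters. Similar multiplier bounds are used on $\R^d$ in \cite{ORS21}.

\begin{lemma}\label{lemfilter}
For $f\in L^4(\T)$, $L\ge1$, $0\le r\le\tau$ and $j\in\{1,2\}$, we have
\begin{align}
\|\Pi_Lf\|_4&\lesssim\|f\|_4, & \|f-\Pi_Lf\|_4&\lesssim\omega_L(f),\label{filt1}\\
\|S(-r)\Pi_Nf\|_4&\lesssim\|f\|_4, & \|\partial_x^jS(-r)\Pi_Nf\|_4&\lesssim N^j\omega_N(f).\label{filt2}
\end{align}
\end{lemma}

\begin{proof}
A smooth function $m$ supported in $[-2,2]$ can be written as $m(\xi)=\int_\R\kappa(y)\e^{-iy\xi}\dd y$ with $|\kappa(y)|\lesssim\|m\|_{\mathcal C^3}\langle y\rangle^{-3}$. Comparing Fourier coefficients, we see that
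$$
m\Bigl(\frac{-i\partial_x}L\Bigr)f=\int_\R\kappa(y)f^{y/L}\dd y=m(0)f+\int_\R\kappa(y)\bigl(f^{y/L}-f\bigr)\dd y.
$$
The $L^4$ norms of the two integrals are $\lesssim\|m\|_{\mathcal C^3}\|f\|_4$ and $\lesssim\|m\|_{\mathcal C^3}\,\omega_L(f)$, respectively. The choice $m=\chi^2$ gives \eqref{filt1}. For \eqref{filt2}, take $L=N$ and $m(\xi)=(i\xi)^j\e^{irN^2\xi^2}\chi^2(\xi)$ with $j=0,1,2$. These functions are bounded in $\mathcal C^3$ because $rN^2\le1$, and they vanish at $0$ if $j\ge1$.
\end{proof}

From now on, $u$ is the solution in Theorem \ref{maintheo}. We first estimate its regularity in space.

\begin{proposition}\label{propspace}
For $L\ge1$, we have $\|\omega_L(u(t))\|_{L^4(0,T)}\lesssim L^{-s}$ and $\|u-\Pi_Lu\|_{L^4_T}\lesssim L^{-s}$.
\end{proposition}

\begin{proof}
The translate $u^y$ solves \eqref{duh} with datum $u_0^y$, and $\|u_0^y-u_0\|_2\lesssim|y|^s$ since $|\e^{-iky}-1|\le2|ky|^s$. Put $\phi(t)=\|u^y(t)-u(t)\|_4$ and $g(t)=\|u(t)\|_4=\|u^y(t)\|_4$. By H\"older's inequality, the two cubic terms differ by at most $3g^2\phi$ in $L^{4/3}(\T)$. Lemma \ref{lemstr} therefore gives
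$$
\|\phi\|_{L^4(0,b)}\lesssim|y|^s+\|g^2\phi\|_{L^{4/3}(0,b)},\qquad0<b\le T,
$$
and Lemma \ref{lemgron} shows that $\|u^y-u\|_{L^4_T}\lesssim|y|^s$ for all $y\in\R$. The first bound follows from Minkowski's inequality, and the second then follows from \eqref{filt1}.
\end{proof}

Next we compare $u$ with a free solution on each time step. Let
\begin{equation}\label{defz}
z(t)=u(t)-S(t-[t])u([t])=-i\int_{[t]}^tS(t-t')(|u|^2u)(t')\dd t'.
\end{equation}

\begin{proposition}\label{proptime}
We have $\|z\|_{L^4_T}\lesssim\tau^s$.
\end{proposition}

\begin{proof}
If $s>1/2$, then $H^s$ is an algebra and $\|z(t)\|_4\lesssim\|z(t)\|_{H^s}\lesssim\tau\le\tau^s$.

If $s\le1/2$, then $\|\Pi_Nu(t)\|_4\lesssim\|\Pi_Nu(t)\|_{H^{1/2}}\lesssim N^{1/2-s}$. On $I_n=[t_n,t_{n+1}]\cap[0,T]$, Proposition~\ref{propspace} thus yields
$$
\|u\|_{L^4_{I_n}}\le\|u-\Pi_Nu\|_{L^4_T}+\|\Pi_Nu\|_{L^4_{I_n}}\lesssim N^{-s}+\tau^{1/4}N^{1/2-s}=2\tau^{s/2}.
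$$
By Lemma \ref{lemstr} on $I_n$, we get $\|z\|_{L^4_{I_n}}\lesssim\|u\|_{L^4_{I_n}}^3\lesssim\tau^s\|u\|_{L^4_{I_n}}$. It remains to sum the fourth powers over~$n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local error of the scheme}\label{sec:local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $f\in L^4(\T)$ and $0\le r\le\tau$, we define
$$
A_r(f)=S(r)\bigl(|S(-r)\Pi_Nf|^2\bigr),\qquad B_r(f)=S(r)\bigl((S(-r)\Pi_Nf)^2\bigr),
$$
and
$$
G_r(f)=2(\Pi_{K^+}f)\,A_r(f)+(\Pi_K\overline f)\,B_r(f).
$$
We first show that $G_r$ is the nonlinearity of the scheme, and then that it is close to $|f|^2f$. The algebraic identities \eqref{intJ} and \eqref{deriv} come from \cite[Section 5]{ORS23}; we verify them again below.

\begin{lemma}\label{lemint}
The scheme \eqref{scheme} can be written as
\begin{equation}\label{schemeint}
u^{n+1}_\tau=S(\tau)\un-i\Pi_K\int_0^\tau S(\tau-r)\,G_r\bigl(S(r)\un\bigr)\dd r.
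\end{equation}
\end{lemma}

\begin{proof}
We claim that, for trigonometric polynomials $v_1,v_2,v_3$,
\begin{equation}\label{intJ}
\begin{aligned}
\mathcal J_1^\tau(v_1,v_2,v_3)&=\int_0^\tau S(-r)\bigl[(S(r)v_2)\,S(r)(v_1v_3)\bigr]\dd r,\\
\mathcal J_2^\tau(v_1,v_2,v_3)&=\int_0^\tau S(-r)\bigl[(S(-r)v_1)\,S(r)(v_2v_3)\bigr]\dd r.
\end{aligned}
\end{equation}
Both sides of the first identity are bilinear in the pair $(v_2,v_1v_3)$, and both sides of the second are bilinear in $(v_1,v_2v_3)$. So we may assume that this pair is $(\e^{ijx},\e^{ikx})$. The right-hand side then equals $\e^{i(j+k)x}\int_0^\tau\e^{ir\Omega}\dd r$, with $\Omega=2jk$ and $\Omega=2j(j+k)$, respectively. If $\Omega\ne0$, the first line of \eqref{J1}, or of \eqref{J2}, equals $\e^{i(j+k)x}(\e^{i\tau\Omega}-1)/(i\Omega)$ and the second line vanishes. If $\Omega=0$, the first line vanishes and the second equals $\tau\e^{i(j+k)x}$. This proves \eqref{intJ}.

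Every $\un$ is a trigonometric polynomial, and
$$
G_r\bigl(S(r)\un\bigr)=2\bigl(S(r)\Pi_{K^+}\un\bigr)\,S(r)\bigl(|\Pi_N\un|^2\bigr)+\bigl(S(-r)\Pi_K\unq\bigr)\,S(r)\bigl((\Pi_N\un)^2\bigr).
$$
Inserting \eqref{intJ} into \eqref{scheme} therefore gives \eqref{schemeint}.
\end{proof}

The next lemma is the core of the proof. Its first estimate gives stability, and its second gives consistency.

\begin{lemma}\label{lemG}
For $f,f_1,f_2\in L^4(\T)$ and $0\le r\le\tau$, we have
\begin{align}
\|G_r(f_1)-G_r(f_2)\|_{4/3}&\lesssim\bigl(\|f_1\|_4+\|f_2\|_4\bigr)^2\|f_1-f_2\|_4,\label{stab}\\
\bigl\||f|^2f-G_r(f)\bigr\|_{4/3}&\lesssim\|f\|_4\,\omega_N(f)^2+\|f\|_4^2\,\omega_K(f).\label{cons}
\end{align}
\end{lemma}

\begin{proof}
Since $S(r)$ is unitary on $L^2$, H\"older's inequality gives
\begin{equation}\label{holder}
\|w_1\,S(r)(w_2w_3)\|_{4/3}\le\|w_1\|_4\|w_2w_3\|_2\le\|w_1\|_4\|w_2\|_4\|w_3\|_4.
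\end{equation}
Both terms of $G_r(f)$ have this form. In each of them, every $w_j$ is the image of $f$ under an $\R$-linear map which is uniformly bounded on $L^4$, by Lemma \ref{lemfilter}. Changing one factor at a time, we obtain~\eqref{stab}.

To prove \eqref{cons}, write $A_r=A_r(f)$, $B_r=B_r(f)$ and $w=S(-r)\Pi_Nf$. As $\partial_rw=-i\partial_x^2w$, the product rule gives
\begin{equation}\label{deriv}
\partial_rA_r=2iS(r)\bigl(|\partial_xw|^2+w\,\partial_x^2\overline w\bigr),\qquad\partial_rB_r=2iS(r)\bigl((\partial_xw)^2\bigr).
\end{equation}
We integrate in $r$ and use \eqref{filt2}, together with $\tau N^2=1$ and $\omega_N(f)\lesssim\|f\|_4$. This yields
\begin{equation}\label{AB}
\|A_r-A_0\|_2\lesssim\|f\|_4\,\omega_N(f),\qquad\|B_r-B_0\|_2\lesssim\omega_N(f)^2.
\end{equation}
Now let $\ell=\Pi_Nf$, $h=f-\ell$ and $q=f-\Pi_Kf$. Then $A_0=|\ell|^2$, $B_0=\ell^2$, and
$$
|f|^2f=2hA_0+\overline fB_0+2\ell|h|^2+\overline fh^2,\qquad G_r(f)=2(h-q)A_r+(\overline f-\overline q)B_r.
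$$
Subtracting, we find
$$
|f|^2f-G_r(f)=\Bigl[2h(A_0-A_r)+\overline f(B_0-B_r)+2\ell|h|^2+\overline fh^2\Bigr]+\Bigl[2qA_r+\overline qB_r\Bigr].
$$
By \eqref{filt1}, we have $\|\ell\|_4\lesssim\|f\|_4$, $\|h\|_4\lesssim\omega_N(f)$ and $\|q\|_4\lesssim\omega_K(f)$. Hence the $L^{4/3}$ norm of the first bracket is $\lesssim\|f\|_4\,\omega_N(f)^2$, by \eqref{AB} and H\"older's inequality. That of the second is $\lesssim\|f\|_4^2\,\omega_K(f)$, by \eqref{holder} and \eqref{filt2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global error analysis}\label{sec:global}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $v$ be defined by \eqref{defv}. It belongs to $L^4_T$, because the $\un$ are trigonometric polynomials. Iterating \eqref{schemeint}, we obtain
$$
v(t)=S(t)\Pi_Ku_0-i\Pi_K\int_0^{[t]}S(t-t')\,G_{t'-[t']}(v(t'))\dd t'.
$$
By \eqref{duh} and \eqref{defz}, the function $\Pi_K(u-z)$ is given by the same formula with $(|u|^2u)(t')$ in place of $G_{t'-[t']}(v(t'))$. The error $e=u-v$ thus satisfies, for every $t\in[0,T]$,
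\begin{equation}\label{erroreq}
e(t)=(1-\Pi_K)u(t)+\Pi_Kz(t)-i\Pi_K\int_0^{[t]}S(t-t')F(t')\dd t',
\end{equation}
where $F(t)=(|u|^2u)(t)-G_{t-[t]}(v(t))$.

\begin{proposition}\label{propglobal}
There is $\delta_0>0$, independent of $\tau$ and $K$, such that
$$
\|e\|_{L^4_T}+\|F\|_{L^{4/3}_T}\lesssim\delta\qquad\text{whenever}\quad\delta:=\tau^s+K^{-s}\le\delta_0.
$$
\end{proposition}

\begin{proof}
By \eqref{cons}, H\"older's inequality in time and Proposition \ref{propspace},
$$
\bigl\||u|^2u-G_{t-[t]}(u)\bigr\|_{L^{4/3}_T}\lesssim N^{-2s}+K^{-s}=\delta.
$$
Put $\phi(t)=\|e(t)\|_4$ and $g(t)=\|u(t)\|_4+\phi(t)$. The last estimate and \eqref{stab} give
\begin{equation}\label{Fbound}
\|F\|_{L^{4/3}_b}\lesssim\delta+\|g^2\phi\|_{L^{4/3}(0,b)},\qquad0<b\le T.
\end{equation}
We bound the three terms of \eqref{erroreq} by Proposition \ref{propspace}, Proposition \ref{proptime}, and Lemma \ref{lemstr} with $\theta(t)=[t]$, respectively. Since $\Pi_K$ is uniformly bounded on $L^4$, the result is
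\begin{equation}\label{ebound}
\|\phi\|_{L^4(0,b)}\lesssim\delta+\|g^2\phi\|_{L^{4/3}(0,b)},\qquad0<b\le T.
\end{equation}
The left-hand side is continuous in $b$ and vanishes at $b=0$. Let $T'$ be the largest $b\le T$ for which it is at most $1$. Then $\|g\|_{L^4(0,T')}\le\|u\|_{L^4_T}+1$, so \eqref{ebound} and Lemma \ref{lemgron} give $\|\phi\|_{L^4(0,T')}\le C\delta$, with $C$ independent of $\tau$, $K$ and $T'$. If $\delta\le\delta_0:=1/(2C)$, continuity forces $T'=T$. This proves the bound for $e$. The bound for $F$ follows from \eqref{Fbound} and H\"older's inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{maintheo} and Corollary \ref{corORS}}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Choose $\tau_0\le1$ and $K_0\ge1$ with $\tau_0^s+K_0^{-s}\le\delta_0$, and let $\tau\le\tau_0$ and $K\ge K_0$. At a grid point $t_n\le T$ we have $v(t_n)=\un$ and $z(t_n)=0$. Hence \eqref{erroreq}, the $L^2$ bound of Lemma \ref{lemstr} and Proposition~\ref{propglobal} give
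$$
\|u(t_n)-\un\|_2\lesssim K^{-s}\|u(t_n)\|_{H^s}+\|F\|_{L^{4/3}_T}\lesssim\tau^s+K^{-s}.
$$
This is Theorem \ref{maintheo}.

In the three cases of Corollary \ref{corORS} we have $K=\tau^{-\beta}$ and $\gamma=\beta s$, with
$$
\beta=\frac12,\qquad\beta=\frac{s+\frac18-\frac\varepsilon2}{s+\frac12}=1-\frac{\frac34+\varepsilon}{2s+1},\qquad\beta=1-\frac1s\Bigl(\frac18+\frac\varepsilon2\Bigr),
$$
respectively. The conditions on $s$ and $\varepsilon$ imply $\frac12\le\beta<1$. Thus $K\ge K_0$ for small $\tau$, and $\tau^s\le K^{-s}=\tau^\gamma$. The corollary now follows from \eqref{main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{lemstr}}\label{sec:str}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with Zygmund's proof \cite{Zyg74} of \eqref{zyg}. For a trigonometric polynomial $f=\sum_k\widehat f_k\e^{ikx}$,
$$
(S(t)f)^2=\sum_{j,k}\widehat f_j\widehat f_k\,\e^{i(j+k)x-i(j^2+k^2)t}.
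$$
The numbers $j+k$ and $j^2+k^2$ determine the set $\{j,k\}$, so each exponential occurs at most twice. Parseval's identity in $(t,x)$ gives $\|S(t)f\|^4_{L^4_{2\pi}}\lesssim\sum_{j,k}|\widehat f_j|^2|\widehat f_k|^2\lesssim\|f\|_2^4$. Then \eqref{zyg} follows by density and periodicity in time.

For the inhomogeneous estimate we use the argument of Christ and Kiselev \cite{CK01}. For an interval $J\subset I$, set
$$
\mu(J)=\int_J\|F(t')\|_{4/3}^{4/3}\dd t',\qquad W_J(t)=S(t)\int_JS(-t')F(t')\dd t'.
$$
We may normalize $\mu(I)=1$. The dual of \eqref{zyg} bounds the $L^2$ norm of the last integral by a constant times $\mu(J)^{3/4}$. Using \eqref{zyg} once more, we get
\begin{equation}\label{WJ}
\sup_t\|W_J(t)\|_2+\|W_J\|_{L^4_T}\lesssim\mu(J)^{3/4}.
\end{equation}
Since $U(t)=W_{[a,\theta(t)]}(t)$, this already proves the $L^2$ bound.

The function $t\mapsto\mu([a,t])$ is continuous and nondecreasing. Therefore the sets
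$$
J_{j,k}=\bigl\{t\in I:\ k2^{-j}\le\mu([a,t])<(k+1)2^{-j}\bigr\},\qquad j\ge0,\quad0\le k<2^j,
$$
are intervals with $\mu(J_{j,k})=2^{-j}$. Fix $t\in I$. The binary expansion of $\mu([a,\theta(t)])$ shows that $[a,\theta(t)]$ is, up to a $\mu$-null set, a disjoint union of such intervals, at most one for each $j$. So $U(t)$ is the sum of the corresponding functions $W_{J_{j,k}}(t)$, and this sum converges absolutely in $L^2$ by \eqref{WJ}. Consequently,
$$
|U|\le\sum_{j\ge0}\Bigl(\sum_{0\le k<2^j}|W_{J_{j,k}}|^4\Bigr)^{1/4}\qquad\text{almost everywhere in }I\times\T.
$$
Taking $L^4_I$ norms and using \eqref{WJ}, we conclude that $\|U\|_{L^4_I}\lesssim\sum_{j\ge0}(2^j\,2^{-3j})^{1/4}\lesssim1$. \qed

\end{document}
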